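\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,cmll}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\T}{\mathsf{T}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Ser}{\mathsf{Ser}}
\newcommand{\Nest}{\mathsf{Nest}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dbr}[1]{\llbracket #1\rrbracket}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\size}[1]{\lVert #1\rVert}

\title{The injectivity problem for differential linear logic}
\author{Claude}
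\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{Taylor expansion} replaces a proof by an infinite linear
combination of proofs which make no use of promotion. For multiplicative
exponential linear logic, de Carvalho showed that no information is lost in
this process. Once sums and differentiation are allowed, information can be
lost, and whether it is depends on the coefficients.

We prove that the Taylor expansion is injective on the proof-structures of
full differential linear logic, and on algebraic and differential
$\lambda$-terms, precisely when the rig of coefficients embeds in a field. It
follows that the standard quantitative models are injective for differential
linear logic, and that distinct normal nets with promotion can be separated by
a context.

The proof uses an algebra resembling Garner and Lemay's description of the initial monoidal
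differential modality, in which promotion is formal and differentiation is a
free commuting action. Ours is a simple differential
algebra, in which a proof-structure can be recorded by summing over its
colourings.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A denotational semantics assigns to each proof an invariant of cut
elimination. It is called \emph{injective} if distinct normal proofs receive
distinct invariants. The prototype is Friedman's theorem~\cite{Friedman} that
sets and functions are injective for the simply typed $\lambda$-calculus. For
linear logic~\cite{Girard} the problem was posed by Tortora de
Falco~\cite{Tortora}, who conjectured that the relational model is injective
for the multiplicative exponential fragment, MELL. After partial results such
as~\cite{CarvalhoTortora}, the conjecture was proved by de
Carvalho~\cite{Carvalho}.

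His proof goes through \emph{differential linear
logic}~\cite{EhrhardRegnierNets,EhrhardIntro}. This adds to MELL the rules of
codereliction, cocontraction and coweakening, and allows linear combinations
of proofs with coefficients in a commutative rig $k$ (a ring without
negatives). If we write $\eta$ for codereliction and regard cocontraction as a
product, then the promotion of a proof $t$ can be traded for the series
\begin{equation}\label{eq:taylor}
  \sum_{n\geqslant 0}\frac{1}{n!}\,\eta(t)^n .
\end{equation}
Doing this throughout a proof yields its \emph{Taylor
expansion}~\cite{EhrhardRegnierTaylor}. De Carvalho shows that a MELL
proof-structure is determined by the set of terms occurring in its expansion.

In this paper we consider the injectivity problem for differential linear
logic itself. For nets without promotion, there is a separation theorem of
Mazza and Pagani~\cite{MazzaPagani}. For nets with both promotion and the
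differential rules we know of no earlier result, and there are two reasons why
de Carvalho's does not simply carry over. First, its statement becomes false.
If $\pr{t}$ denotes the promotion of $t$, then $\pr{x+z}+\pr{x}$ and
$\pr{x+z}$ have the same terms in their expansions, so the coefficients must
play a part. Second, his method reconstructs a proof from two well-chosen
terms, whereas in a linear combination many summands may contribute to the
same term, and may cancel there. The role of the coefficients is already at
issue in the algebraic $\lambda$-calculus~\cite{VauxAlgebraic}: Vaux
observes in~\cite{VauxTaylor} that the expansion need not be injective, and
leaves open the question of which conditions on $k$ make it so.

Our first main result answers both questions. For~\eqref{eq:taylor} to make
sense, $k$ should \emph{have fractions}, meaning that every positive integer
is invertible in it.

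\begin{Thm*}
Let $k$ be a non-zero commutative rig with fractions. The Taylor expansion is
injective on differential proof-structures over $k$ if and only if $k$ embeds
in a field. The same holds for algebraic $\lambda$-terms, and for differential
$\lambda$-terms.
\end{Thm*}

Here proof-structures may contain cuts and need not be correct. Since
$\mathbb N\subseteq\mathbb Q$, the theorem covers the usual case of natural
number coefficients. It also says something new about MELL, namely that the
expansions of distinct proof-structures are linearly independent. It does not
reprove de Carvalho's theorem, which discards the coefficients.

The algebra used in the proof has a parallel in the work of Garner and
Lemay~\cite{GarnerLemay} on free differential modalities. They observe that
differentiation is a \emph{commuting action}, and that it can be freely
adjoined to an exponential by tensoring with the symmetric algebra $S$. In
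particular, the initial monoidal differential modality on vector spaces is
\begin{equation}\label{eq:GL}
  P^\partial X = PX\otimes SX=\bigoplus_{x\in X}SX,
\end{equation}
where $PX$ is the free vector space on the underlying set of $X$. This space
is spanned by formal promotions multiplied by finitely many formal
coderelictions, which is exactly the data found at an exponential link of a
differential net. So we may read the Taylor expansion as the passage from the
free object~\eqref{eq:GL} to power series, and the problem is to show that
this passage creates no relations.

For a $\lambda$-term one could argue one link at a time, since each promoted
argument is a subterm. For a net one cannot. A box may have parts which are
not connected to its principal door, and after expansion nothing shows which
copy of which box such a part came from. We therefore treat all the links at
once, by solving the equation
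\begin{equation}\label{eq:fix}
  R = P(\mm R)\otimes SU
\end{equation}
for a commutative algebra $R$, where $U$ is a space of variables and $\mm$ is
the ideal they generate. Summing over the colourings of a net gives an element
of $R$. Since the boxes are still formal there, it is easy to read the net
back from this element. On the other hand, $R$ carries a commuting action by
derivations for which it is simple, and so it embeds in power series. Under
this embedding, the element associated to a net depends only on its Taylor
expansion.

Each of these two steps has precedents. The independence of iterated
exponentials is classical, and our argument for it is a variant of that of van
den Dries~\cite{Dries}. Recovering a finite structure by counting maps out of
it goes back to Lov\'asz~\cite{Lovasz}, and was used for a completeness
theorem by Hasegawa, Hofmann and Plotkin~\cite{HHP}. For first-order
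differentiation, Plotkin~\cite{Plotkin} proves completeness by Hermite
interpolation, which amounts to the independence of the summands
in~\eqref{eq:GL}.

Our second main result draws the semantic consequences. It uses the known cut
elimination and soundness theorems for differential nets, whereas the first is
proved from scratch.

\begin{Thm*}
Two cut-free differential nets with atomic axioms which present different
proof-structures can be placed in a common context in which they reduce to
different natural numbers. Consequently, every model of differential linear
logic with MIX in which the scalars $0,1,2,\dots$ are distinct is injective.
\end{Thm*}

The paper is arranged as follows. Section~\ref{sec:syntax} introduces
\emph{nested graphs}, which include both proof-structures and
$\lambda$-terms, and defines their Taylor expansion.
Section~\ref{sec:algebra} constructs the algebra~\eqref{eq:fix} and proves
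that it is simple. Section~\ref{sec:injectivity} gives the first main result,
and Section~\ref{sec:semantics} the second. Finally,
Section~\ref{sec:examples} looks at some familiar rigs of coefficients.

\section{Nested graphs and their Taylor expansion}\label{sec:syntax}

Throughout this section, $k$ is a non-zero commutative rig with fractions.

\subsection{Nested graphs}

The Taylor expansion pays no attention to the logical meaning of the links of
a net: it merely copies the contents of boxes. So we begin with a notion which
retains only what is needed for that. We fix a set $\Lambda$ of labels.

\begin{Defn}[Graphs]
Let $H$ be a finite set. A \emph{graph over $H$} is a pair $(V,E)$, where $V$
is a finite set of \emph{vertices}, disjoint from $H$, and $E$ is a finite
multiset of \emph{edges} $(a,v,w)$ with $a\in\Lambda$, $v\in V$ and
$w\in H\sqcup V$. An isomorphism is a bijection of vertices which, extended by
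the identity on $H$, preserves the edges. We write $\Gr(H)$ for the set of
isomorphism classes, and $\Ser(H)$ for the set of all formal series
$\sum_{r\in\Gr(H)}F_r\,r$ with coefficients in $k$.
\end{Defn}

Disjoint union of vertices and edges makes $\Gr(H)$ a commutative monoid in
which each element has finitely many factorisations into two factors. So
$\Ser(H)$ is a commutative $k$-algebra. If $F\in\Ser(H)$ has coefficient zero
at the empty graph, then $F^n$ involves only graphs with at least $n$
vertices, and so $\exp F=\sum_n F^n/n!$ is defined.

A graph $(V,E)$ over $H$ also determines a map $\Gr(H\sqcup V)\to\Gr(H)$,
sending $(V',E')$ to $(V\sqcup V',E+E')$. Its fibres are finite, since there
are finitely many ways of locating $V$ in a given graph. It therefore extends
to a linear map $\Ser(H\sqcup V)\to\Ser(H)$, which we write as
$F\mapsto(V,E)[F]$.

\begin{Defn}[Nested graphs]
By recursion on $d\geqslant0$, a \emph{nested graph over $H$ of depth at most
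$d$} is a triple $g=(V,E,\beta)$ such that:
\begin{enumerate}[(i)]
\item $(V,E)$ is a graph over $H$;
\item $\beta$ is a finite $k$-linear combination of isomorphism classes of
nested graphs over $H\sqcup V$, each of depth less than $d$ and with non-empty
set of vertices.
\end{enumerate}
An isomorphism $(V,E,\beta)\to(V',E',\beta')$ is a bijection $V\to V'$ which
transports $E$ to $E'$ and $\beta$ to $\beta'$. We write $\Nest(H)$ for the
free $k$-module on the isomorphism classes.
\end{Defn}

The nested graphs which occur in $\beta$ with non-zero coefficient are the
\emph{boxes} of $g$. The \emph{levels} of $g$ are its \emph{top level} $V$
and, recursively, the levels of its boxes. A nested graph of depth $0$ has
$\beta=0$, and so is just a graph. The \emph{size} of $g$ is
$\size g=|V|+\size\beta$, where the size of a linear combination is the
greatest size of a nested graph occurring in it, and $\size0=0$.

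\begin{Defn}[Taylor expansion]
The \emph{Taylor expansion} is the linear map $\T\colon\Nest(H)\to\Ser(H)$
defined by recursion on depth by
\begin{equation}\label{eq:T}
  \T(V,E,\beta)=(V,E)\bigl[\exp\T(\beta)\bigr].
\end{equation}
\end{Defn}

The exponential in~\eqref{eq:T} is defined because every box has a vertex.

\subsection{Proof-structures}\label{sec:structures}

Formulas are generated from atoms $X$ and their duals $X^\perp$ by $\otimes$,
$\parr$, $\oc$ and $\wn$. As in~\cite{Carvalho}, typed structures have atomic
axioms and exponential links of arbitrary arity.

\begin{Defn}[Differential proof-structures]\label{def:structure}
A \emph{simple structure} with conclusions $A_1,\dots,A_n$ is a nested graph
over $\emptyset$ of the following form. Each vertex, at every level, has a
loop recording its \emph{type}, which is a formula or the symbol
$\mathsf{cut}$. For each $i\leqslant n$, one top-level vertex of type $A_i$ is
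marked by a further loop as the $i$th conclusion. Every other vertex whose
type is a formula has exactly one outgoing \emph{premise} edge, which makes it
a premise of the target. We require that:
\begin{enumerate}[(i)]
\item A vertex of type $A\otimes B$ or $A\parr B$ has two premises, of types
$A$ and $B$, whose edges are labelled ``left'' and ``right''. A cut has two
premises of dual types.
\item A vertex of type $\oc A$ or $\wn A$ has any number of premises, all of
type $A$.
\item Vertices of atomic type have no premises. Within each level they are
matched in dual pairs by \emph{axiom} edges, directed from $X$ to $X^\perp$.
\item Each box has one \emph{principal} premise edge, from its top level to a
$\oc$-vertex in the level immediately around it. Any other premise edge stays
within a level, unless its target is a $\wn$-vertex.
\end{enumerate}
There are no other edges. A \emph{structure} is a linear combination of simple
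structures with the same conclusions. A \emph{resource structure} is a simple
structure of depth $0$.
\end{Defn}

At any level, we can group the boxes by the targets of their principal edges,
and so write $\beta=\sum_w\beta_w$. A $\oc$-vertex $w$ then stands for the
promotion of $\beta_w$, cocontracted with the coderelictions of those premises
of $w$ which lie in its own level. This is the shape of~\eqref{eq:GL}. Since
$\exp\T(\beta)=\prod_w\exp\T(\beta_w)$, formula~\eqref{eq:T} replaces each
promotion by the series~\eqref{eq:taylor}, and so is the usual Taylor
expansion. MELL corresponds to the simple structures in which each
$\oc$-vertex has a single premise, lying in a box with coefficient $1$.

\begin{Rk}\label{rk:present}
A differential net with atomic axioms, in the syntax
of~\cite{EhrhardIntro,Pagani}, \emph{presents} a structure. We collapse each
maximal tree of contractions, weakenings, auxiliary doors and derelictions to
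a $\wn$-vertex. We collapse each maximal tree of cocontractions, coweakenings,
principal doors and coderelictions to a $\oc$-vertex, adding together the
contents of its boxes.

This forgets only the familiar structural equations, for which
see~\cite{TranquilliConfluence}: the commutative (co)monoid laws, the passage
of contractions and weakenings through auxiliary doors, and the law that
promotion turns finite sums into cocontractions. All of these hold in the
categorical models.
\end{Rk}

\begin{Ex}\label{ex:loose}
Let $u$ and $s$ be resource structures with single conclusions $A$ and $B$.
Form a structure with conclusions $\oc A,\oc A,\wn B$ by putting copies $u_1$
and $u_2$ of $u$ in boxes on the two $\oc$-vertices, and making $s$ a premise
of the $\wn$-vertex. We may place $s$ in the first box, in the second, or in
neither. In an evident notation, the three expansions are
\[
  \exp(u_1s+u_2),\qquad \exp(u_1+u_2s)\qquad\text{and}\qquad s\exp(u_1+u_2).
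\]
All three contain the term $u_1u_2s$, and in no term is a copy of $s$ joined
to the copy of $u$ that it was boxed with. This is the phenomenon that
prevents a direct induction on links.
\end{Ex}

\subsection{Lambda-terms}

\begin{Defn}[Differential and algebraic terms]
\emph{Simple terms} are generated, up to renaming of bound variables, by
\[
  s ::= x \;\mid\; \lambda x.s \;\mid\; s\pr{t;u_1,\dots,u_m},
\]
where $u_1,\dots,u_m$ is a multiset of simple terms and $t$ is a
\emph{differential term}, that is, a finite linear combination of simple
terms. A term is \emph{algebraic} if $m=0$ throughout. A simple term is a
\emph{resource term} if $t=0$ throughout.
\end{Defn}

Here $s\pr{t;u_1,\dots,u_m}$ is the $m$th derivative of $s$ at $t$ in the
directions $u_i$; this is the syntax of~\cite{TranquilliLambda}, with the
reusable arguments added together. The algebraic terms are the canonical forms
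of~\cite{VauxAlgebraic}. The Taylor expansion of terms commutes with
variables, abstraction and linear combinations, and is otherwise given by
\begin{equation}\label{eq:terms}
  \T\bigl(s\pr{t;u_1,\dots,u_m}\bigr)=\sum_{n\geqslant0}\frac1{n!}\,
  (\T s)\pr{0;\T u_1,\dots,\T u_m,\underbrace{\T t,\dots,\T t}_{n}},
\end{equation}
expanded by multilinearity.

A simple term gives a nested graph as follows. The top level consists of the
nodes of its syntax tree which do not lie inside any $t$. Each node has a loop
recording its constructor, and its name if it is a free variable. Each node
other than the root has an edge to its parent, labelled ``body'', ``function''
or ``argument'', and each bound variable has an edge to its binder. For each
application node $w$ with $t=\sum_j c_jt_j$, we include in $\beta$ the sum
$\sum_jc_jg_j$. Here $g_j$ is the nested graph of $t_j$, with an argument edge
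from its root to $w$, and with edges from variables bound outside $t_j$ to
their binders.

The term can be read back from the isomorphism class of its nested graph,
starting from the root. Moreover~\eqref{eq:T} becomes~\eqref{eq:terms}. So
terms, like structures, are a special case of nested graphs.

\section{Iterated exponentials}\label{sec:algebra}

In this section $k$ is a field of characteristic zero. We construct the
algebra~\eqref{eq:fix}, and show that it embeds in power series.

\subsection{The definition}

Let $\Xi$ be a finite set of variables, and $U$ the vector space that it
spans. Thus $SU=k[\Xi]$, and we write $\mm$ for the ideal generated by $\Xi$.
For a vector space $Y$, we regard $PY$ as the group algebra of $(Y,+)$, with
basis the symbols $e^f$ for $f\in Y$, and with $e^fe^{f'}=e^{f+f'}$.

\begin{Defn}[The algebra $R$]
Put $F_{-1}=0$ and, for $n\geqslant0$,
\[
  R_n=P(F_{n-1})\otimes SU\qquad\text{and}\qquad F_n=\mm R_n.
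\]
By induction we have $F_{n-1}\subseteq F_n$ and $R_n\subseteq R_{n+1}$. We
define $R=\bigcup_nR_n$.
\end{Defn}

Thus $R_0=k[\Xi]$, and $R$ has a basis consisting of the elements $m\,e^f$,
where $m$ is a monomial in $\Xi$ and $f\in\mm R$.

\begin{Lemma}\label{lem:units}
The units of $R_n$ are the elements $c\,e^f$ with $c\in k^\times$ and
$f\in F_{n-1}$.
\end{Lemma}
\begin{proof}
Being a rational vector space, $F_{n-1}$ has a translation-invariant total
order. As $k[\Xi]$ is a domain, the greatest exponent in a product of non-zero
elements is the sum of the greatest exponents of the factors, and likewise for
the least. So a unit has a single exponent, whose coefficient is a unit of
$k[\Xi]$.
\end{proof}

\subsection{The commuting action}

For $\xi\in\Xi$, we extend the partial derivative $\partial_\xi$ from $R_0$ to
each $R_n$ by recursion on $n$:
\begin{equation}\label{eq:deriv}
  \partial_\xi(m\,e^f)=(\partial_\xi m+m\,\partial_\xi f)\,e^f .
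\end{equation}
This is a derivation, because $\partial_\xi f$ is additive in $f$. The
commutator $[\partial_\xi,\partial_{\xi'}]$ is a derivation which vanishes on
$R_0$ and sends $e^f$ to $([\partial_\xi,\partial_{\xi'}]f)\,e^f$, and so by
induction it is zero.

In the language of~\cite{GarnerLemay}, we therefore have a commuting action of
the dual space $U^*$ on $R$. By algebraic-freeness of the symmetric algebra,
this is the same as an $S(U^*)$-module structure. Now let $o\colon R\to k$ be
the algebra map sending $m\,e^f$ to the constant term of $m$. It induces a map
of commuting actions from $R$ to
$\mathrm{Hom}(S(U^*),k)\cong k[[\Xi]]$, given in multi-index notation by
\[
  \theta(g)=\sum_\alpha o(\partial^\alpha g)\,\frac{\xi^\alpha}{\alpha!}.
\]

\begin{Lemma}\label{lem:theta}
The map $\theta\colon R\to k[[\Xi]]$ is a $k[\Xi]$-algebra homomorphism which
commutes with each $\partial_\xi$. For $f\in\mm R$, the series $\theta(f)$ has
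no constant term, and $\theta(e^f)=\exp\theta(f)$.
\end{Lemma}
\begin{proof}
It is clear that $\theta$ commutes with each $\partial_\xi$ and fixes
polynomials, and it is multiplicative by the Leibniz rule. If $f\in\mm R$ then
$o(f)=0$, so $\theta(f)$ has no constant term. By~\eqref{eq:deriv}, all
partial derivatives of $\theta(e^f)\exp(-\theta(f))$ vanish, and its constant
term is $1$. So it equals $1$.
\end{proof}

\subsection{Simplicity}

Call an ideal \emph{stable} if it is closed under every $\partial_\xi$. As
noted in the introduction, the following is a version of the independence
theorem for exponential polynomials in~\cite{Dries}.

\begin{Prop}\label{prop:simple}
The only stable ideals of $R_n$ are $0$ and $R_n$. Consequently,
$\theta\colon R\to k[[\Xi]]$ is injective.
\end{Prop}
\begin{proof}
The kernel of $\theta$ on $R_n$ is a proper stable ideal, so the first claim
for $R_n$ implies that $\theta$ is injective on $R_n$. We prove the first
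claim by induction. For $n=0$, any non-zero polynomial has an iterated
derivative which is a non-zero constant.

Assume the claim for $R_n$. The algebra $R_{n+1}$ is graded by the group
$F_n/F_{n-1}$, with the part whose degree is the class of $f$ being $R_ne^f$.
Each part is closed under the derivations, since $f\in R_n$ and
\begin{equation}\label{eq:graded}
  \partial_\xi(h\,e^f)=(\partial_\xi h+h\,\partial_\xi f)\,e^f .
\end{equation}
Let $J$ be a non-zero stable ideal of $R_{n+1}$. Choose a non-zero element of
$J$ with as few non-zero homogeneous components as possible, and let $\Sigma$
be the set of their degrees. After multiplying by some $e^f$, we may assume
that $0\in\Sigma$.

Consider the elements of $J$ whose components all have degree in $\Sigma$.
Their degree-$0$ components form a non-zero stable ideal of $R_n$, which must
contain $1$. So there is such an element $g\in J$ with degree-$0$ component
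$1$. Each $\partial_\xi g$ lies in $J$ and has its degrees in
$\Sigma\setminus\{0\}$, so by minimality $\partial_\xi g=0$.

We claim that $g=1$. If not, then $g$ has a component $h\,e^f$ with
$0\neq h\in R_n$ and $f\in F_n\setminus F_{n-1}$. By~\eqref{eq:graded} we have
$\partial_\xi h=-h\,\partial_\xi f$ for all $\xi$. So $hR_n$ is a non-zero
stable ideal, and $h$ is a unit of $R_n$. By Lemma~\ref{lem:units},
$h=c\,e^{f'}$ with $f'\in F_{n-1}$, whence $\partial_\xi(f+f')=0$ for all
$\xi$. Thus $\theta(f+f')$ is a constant, and is zero since $f+f'\in\mm R$.
As $\theta$ is injective on $R_n$, we get $f=-f'\in F_{n-1}$, a contradiction.
So $1\in J$, as required.
\end{proof}

\section{The injectivity of the Taylor expansion}\label{sec:injectivity}

\subsection{The plan}

Until Section~\ref{sec:rigs}, $k$ is a field of characteristic zero. Any
element of $\Nest(H)$ involves finitely many labels, and its expansion
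involves no others, so we may assume that $\Lambda$ is finite. We fix a
positive integer $N$, write $[N]=\{1,\dots,N\}$ for the set of
\emph{colours}, and form $R$ from the variables
\[
  \Xi=\{\xi_i : i\in[N]\}\cup\{\zeta_{a,i,j} : a\in\Lambda,\ i,j\in[N]\}.
\]
For each colouring $\kappa\colon H\to[N]$ we will proceed in three steps:
\begin{itemize}
\item \textbf{First step}: define a linear map
$Z_\kappa\colon\Ser(H)\to k[[\Xi]]$ by summing over the colourings of a graph.
\item \textbf{Second step}: define a linear map $W_\kappa\colon\Nest(H)\to R$
by the same recipe, keeping the boxes formal, and show that
$\theta W_\kappa=Z_\kappa\T$.
\item \textbf{Third step}: show that $W_\kappa$ is injective on elements of
size at most $N-|H|$, provided that $\kappa$ is injective.
\end{itemize}

\subsection{Colouring graphs}

Let $(V,E)$ be a graph over $H$. Given $\chi\colon V\to[N]$, write
$\kappa+\chi$ for the resulting colouring of $H\sqcup V$, and put
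\[
  m_{\kappa,\chi}(V,E)=\prod_{v\in V}\xi_{\chi(v)}
  \prod_{(a,v,w)\in E}\zeta_{a,\,\chi(v),\,(\kappa+\chi)(w)},
  \qquad
  Z_\kappa(V,E)=\sum_{\chi\colon V\to[N]}m_{\kappa,\chi}(V,E).
\]
The polynomial $Z_\kappa(V,E)$ depends only on the isomorphism class of
$(V,E)$, and is homogeneous of degree $|V|+|E|$. There are finitely many
classes in each degree, so $Z_\kappa$ extends termwise to $\Ser(H)$.

\begin{Lemma}\label{lem:Z}
The map $Z_\kappa\colon\Ser(H)\to k[[\Xi]]$ is an algebra homomorphism which
commutes with $\exp$. For any graph $(V,E)$ over $H$ and
$F\in\Ser(H\sqcup V)$, we have
\[
  Z_\kappa\bigl((V,E)[F]\bigr)
  =\sum_{\chi\colon V\to[N]}m_{\kappa,\chi}(V,E)\,Z_{\kappa+\chi}(F).
\]
\end{Lemma}
\begin{proof}
A colouring of a disjoint union is a pair of colourings, and its monomial is
the product of theirs. So $Z_\kappa$ is multiplicative, and it commutes with
$\exp$ because it preserves degree. For the formula, we may take $F$ to be a
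single graph $(V',E')$. We then colour $V\sqcup V'$ by first colouring $V$ and
then $V'$.
\end{proof}

\subsection{Colouring nested graphs}

\begin{Defn}[The formal colouring sum]
The linear maps $W_\kappa\colon\Nest(H)\to R$ are defined by recursion on
depth by
\begin{equation}\label{eq:W}
  W_\kappa(V,E,\beta)=\sum_{\chi\colon V\to[N]}
  m_{\kappa,\chi}(V,E)\;e^{W_{\kappa+\chi}(\beta)}.
\end{equation}
\end{Defn}

If $V$ is non-empty, then the right-hand side lies in $\mm R$. As boxes have
non-empty top level, the exponents in~\eqref{eq:W} lie in $\mm R$, as they
must. Note that every summand of~\eqref{eq:W} is a basis element of $R$, and
that the sum is unchanged on transporting both the nested graph and $\kappa$
along a bijection.

\begin{Lemma}\label{lem:square}
We have $\theta\circ W_\kappa=Z_\kappa\circ\T$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:theta}, induction on depth, and Lemma~\ref{lem:Z}, we have
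\begin{align*}
  \theta W_\kappa(V,E,\beta)
  &=\sum_\chi m_{\kappa,\chi}(V,E)\exp\bigl(Z_{\kappa+\chi}\T(\beta)\bigr)\\
  &=Z_\kappa\bigl((V,E)[\exp\T(\beta)]\bigr)=Z_\kappa\T(V,E,\beta).\qedhere
\end{align*}
\end{proof}

\subsection{Reading back}

\begin{Lemma}\label{lem:readback}
If $\kappa\colon H\to[N]$ is injective, then $W_\kappa$ is injective on the
subspace of $\Nest(H)$ consisting of the elements of size at most $N-|H|$.
\end{Lemma}
\begin{proof}
We prove this for the span of the nested graphs of depth less than $d$, by
induction on $d$, simultaneously for all $H$ and $\kappa$. For $d=0$ this span
is zero.

Let $\gamma=\sum_g c_g\,g$ be non-zero, of depth at most $d$ and of size at
most $N-|H|$. Choose $g=(V,E,\beta)$ with $c_g\neq0$. Since
$|H|+|V|\leqslant N$, there is a colouring $\chi$ of $V$ for which
$\kappa+\chi$ is injective. We compute the coefficient in $W_\kappa(\gamma)$
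of the basis element
\[
  b=m_{\kappa,\chi}(V,E)\;e^{W_{\kappa+\chi}(\beta)}.
\]

Suppose that $b$ also arises from a colouring $\chi'$ of some
$g'=(V',E',\beta')$ occurring in $\gamma$. Comparing the $\xi$-variables in
the two monomials shows that $\chi'$ is injective and has the same image as
$\chi$. So there is a bijection $\varphi\colon V'\to V$ with
$\chi\varphi=\chi'$. Since $\kappa+\chi$ is injective, comparing the
$\zeta$-variables shows that $\varphi$ transports $E'$ to $E$. Comparing the
exponents gives
\[
  W_{\kappa+\chi}(\varphi\beta')=W_{\kappa+\chi'}(\beta')
  =W_{\kappa+\chi}(\beta),
\]
where $\varphi\beta'$ is the transport of $\beta'$. Both $\beta$ and
$\varphi\beta'$ have depth less than $d$ and size at most $N-|H|-|V|$. By the
inductive hypothesis for $\kappa+\chi$, they are equal. Thus $\varphi$ is an
isomorphism $g'\to g$.

It follows that only the isomorphism class of $g$ contributes to the
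coefficient of $b$, which is therefore a positive integer multiple of $c_g$.
As $k$ has characteristic zero, $W_\kappa(\gamma)\neq0$.
\end{proof}

\begin{Prop}\label{prop:field}
Over a field of characteristic zero, $\T\colon\Nest(H)\to\Ser(H)$ is injective
for every finite set $H$.
\end{Prop}
\begin{proof}
Suppose that $\T(\gamma)=0$. Take $N>|H|+\size\gamma$ and an injective
$\kappa\colon H\to[N]$. Then $\theta W_\kappa(\gamma)=0$ by
Lemma~\ref{lem:square}, so $W_\kappa(\gamma)=0$ by
Proposition~\ref{prop:simple}, and so $\gamma=0$ by Lemma~\ref{lem:readback}.
\end{proof}

\subsection{General coefficients}\label{sec:rigs}

We now return to an arbitrary non-zero commutative rig $k$ with fractions. For
the converse we need a small supply of examples, which can be read either as
terms or as structures.

As terms, let $x,y,z$ be distinct variables, and write $\pr t$ for the
application of $y$ to a linear combination $t$ of $x$ and $z$. As structures,
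let $x$ be a vertex of type $\wn\wn X$ with no premises, and let $z$ be a
vertex of the same type whose only premise has no premises. Then write $\pr t$
for a $\oc$-vertex whose boxes are given by $t$. In both readings, distinct
combinations $t$ give distinct basis elements $\pr t$, and
\begin{equation}\label{eq:examples}
  \T\pr{ax+bz}=\sum_{i,j\geqslant0}\frac{a^ib^j}{i!\,j!}\,r_{ij},
\end{equation}
where $r_{ij}$ is the resource term or structure with $i$ copies of $x$ and
$j$ copies of $z$. We can now give our first main result.

\begin{Thm}\label{thm:main}
For a non-zero commutative rig $k$ with fractions, the following are
equivalent:
\begin{enumerate}[(i)]
\item $k$ embeds in a field;
\item the Taylor expansion is injective on $\Nest(H)$, for all $H$ and all
sets of labels;
\item it is injective on differential proof-structures;
\item it is injective on differential terms;
\item it is injective on algebraic terms.
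\end{enumerate}
\end{Thm}
\begin{proof}
A field containing $k$ has characteristic zero, since $k$ has fractions.
Extension of coefficients along the inclusion is injective on nested graphs,
by induction on depth, and commutes with $\T$. So (i) implies (ii) by
Proposition~\ref{prop:field}. By Section~\ref{sec:syntax}, (ii) implies (iii)
and (iv), and clearly (iv) implies (v). It remains to deduce (i) from either
(iii) or (v).

Suppose first that $a+c=b+c$ in $k$. By~\eqref{eq:examples}, we have
$\T\pr{x+z}=\T\pr x+F$ for some series $F$. So the two elements
\begin{equation}\label{eq:cancel}
  c\pr{x+z}+a\pr x\qquad\text{and}\qquad c\pr{x+z}+b\pr x
\end{equation}
have the same expansion, and injectivity forces $a=b$. Thus addition in $k$ is
cancellative, and $k$ embeds in its ring of differences $K$.

Suppose next that $(a-b)(c-d)=0$ in $K$, where $a,b,c,d\in k$. Then
$(a-b)(c^i-d^i)=0$ for all $i\geqslant0$. By~\eqref{eq:examples}, the two
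elements
\begin{equation}\label{eq:domain}
  a\pr{cx}+b\pr{dx}\qquad\text{and}\qquad b\pr{cx}+a\pr{dx}
\end{equation}
have the same expansion, and injectivity forces $a=b$ or $c=d$. So $K$ is an
integral domain, and $k$ embeds in its field of fractions.
\end{proof}

Although the expansion is infinite, a bounded part of it suffices, and the
bound does not depend on the coefficients.

\begin{Cor}
For each finite $\Lambda$ and each $n$, there is a finite set
$Q\subseteq\Gr(\emptyset)$ with the following property. Over any field of
characteristic zero, two elements of $\Nest(\emptyset)$ which each have at
most $n$ vertices, edges and summands in total, and whose expansions agree on
$Q$, are equal.
\end{Cor}
\begin{proof}
Such elements fall into finitely many families, each parametrised by finitely
many coefficients. In each family, the coefficient of a given graph in the
expansion is a rational polynomial in the parameters. For each pair of
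families, the differences of these polynomials generate an ideal, and by
Hilbert's basis theorem finitely many of them suffice to generate it. Let $Q$
consist of the corresponding graphs. Expansions which agree on $Q$ then agree
everywhere, and Proposition~\ref{prop:field} applies.
\end{proof}

\section{Denotational semantics and separation}\label{sec:semantics}

\subsection{Quantitative models}

Choose a set $|X|=|X^\perp|$ for each atom. The \emph{web} $|A|$ of a formula
is obtained by interpreting $\otimes$ and $\parr$ as cartesian product, and
$\oc$ and $\wn$ as the formation of finite multisets. We fix conclusions
$A_1,\dots,A_n$, and call an element of $|A_1|\times\dots\times|A_n|$ a
\emph{point}.

A cut-free resource structure $r$ is a forest, rooted at the conclusions,
together with a matching of its atomic leaves. An \emph{experiment} on $r$
assigns an element of $|X|$ to each axiom of type $X$. This propagates to
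every vertex by forming pairs and multisets of premises, and the point
obtained at the conclusions is the \emph{result}. We write $\nu(r,p)$ for the
number of experiments with result $p$. For fixed $p$, this is finite, and it
is non-zero for only finitely many $r$.

\begin{Defn}[Quantitative denotation]
The \emph{denotation} of a cut-free structure $\pi$ is the family, indexed by
points,
\begin{equation}\label{eq:den}
  \dbr\pi_p=w(p)\sum_r\nu(r,p)\,\T(\pi)_r .
\end{equation}
Here the positive integer $w(p)$ is the product of the factorials
$\prod_a\mu(a)!$, taken over all occurrences in $p$ of a multiset $\mu$ at a
subformula of the form $\oc A$.
\end{Defn}

When $\pi$ is presented by a correct net,~\eqref{eq:den} is its denotation in
finiteness spaces~\cite{EhrhardFiniteness}, in K\"othe
spaces~\cite{EhrhardKothe} and in weighted relations~\cite{LMMP}. Indeed, in
these models promotion is the sum of the series~\eqref{eq:taylor}, and the
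factor $w(p)$ collects the multinomial coefficients of the cocontractions;
see~\cite{EhrhardIntro}.

The next argument is the standard passage from the Taylor expansion to the
semantics, as in~\cite{Carvalho}.

\begin{Prop}\label{prop:web}
Suppose that $k$ embeds in a field, and that an infinite subset
$D_X\subseteq|X|$ is given for each atom. If $\pi\neq\pi'$ are cut-free
structures with the same conclusions, then $\dbr\pi_p\neq\dbr{\pi'}_p$ for
some point $p$ whose atomic entries all lie in the sets $D_X$.
\end{Prop}
\begin{proof}
By Theorem~\ref{thm:main}, there is a resource structure $r$ with
$\T(\pi)_r\neq\T(\pi')_r$, and it is necessarily cut-free. Choose an
experiment on $r$ which gives the axioms of each type $X$ pairwise distinct
values in $D_X$, and let $p$ be its result.

Suppose that a cut-free $r'$ also has an experiment with result $p$. The point
$p$ determines the forest underlying $r'$, together with the values at its
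leaves. It also determines the axioms, since each value that occurs at type
$X$ does so at just one leaf, and is shared with just one leaf of type
$X^\perp$. So $r'\cong r$. Thus $\dbr\pi_p$ and $\dbr{\pi'}_p$ are obtained
from $\T(\pi)_r$ and $\T(\pi')_r$ on multiplying by the same positive integer
$w(p)\nu(r,p)$.
\end{proof}

\subsection{Separation}

From now on, a \emph{net} is a typed differential net with promotion, with
coefficients in $\mathbb N$, which satisfies the usual switching acyclicity
criterion. In other words, it is a proof of differential linear logic with the
MIX rules. A \emph{model} is an $\mathbb N$-linear $*$-autonomous category
with finite biproducts, whose dualising object is the unit $I$, equipped with
a monoidal differential modality. Finiteness spaces over $\mathbb Q$ are an
example, and cuts are interpreted there by matrix multiplication. We use two
known results:
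\begin{itemize}
\item \textbf{Cut elimination}~\cite{Pagani}: every net reduces to a cut-free
net.
\item \textbf{Soundness}~\cite{EhrhardIntro}: nets have a compositional
interpretation in any model, which is invariant under reduction.
\end{itemize}
A cut-free net without conclusions is a natural number multiple of the empty
net. So every net without conclusions reduces to a natural number $c$, and it
then denotes the scalar $c\cdot1_I$ in every model.

We write $A^\circ$ and $\pi^\circ$ for the result of substituting $\oc\oc X$
for each atom $X$ in a formula $A$ or a net $\pi$. Our second main result is
as follows.

\begin{Thm}\label{thm:separation}
Let $\pi$ and $\pi'$ be cut-free nets with atomic axioms and conclusions
$A_1,\dots,A_n$, which present different structures.
\begin{enumerate}[(i)]
\item There are nets $\rho_i$ with conclusions $(A_i^\circ)^\perp$, containing
no boxes, axioms or cuts, such that $\pi^\circ$ and $\pi'^\circ$, when cut
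against $\rho_1,\dots,\rho_n$, reduce to different natural numbers.
\item Suppose given a model in which the scalars $c\cdot1_I$, for
$c\in\mathbb N$, are distinct. If every atom is interpreted as $\oc\oc I$,
then $\pi$ and $\pi'$ have different denotations.
\end{enumerate}
\end{Thm}
\begin{proof}
For (i), we work in finiteness spaces over $\mathbb Q$. The denotation of
$\pi^\circ$ is that of $\pi$ with each atom $X$ reinterpreted as $\oc\oc X$.
The web of $\oc\oc X$ contains the infinite set $D_X$ of those multisets whose
elements are all the empty multiset. By Proposition~\ref{prop:web}, the
denotations of $\pi^\circ$ and $\pi'^\circ$ differ at some point
$p=(p_1,\dots,p_n)$ which is built entirely from pairs and multisets, and
mentions no element of any $|X|$.

We build $\rho_i$ by recursion on $p_i$ and on the formula
$(A_i^\circ)^\perp$. A pair gives a $\otimes$- or $\parr$-vertex, and a
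multiset gives a $\oc$- or $\wn$-vertex with one premise for each element. The
recursion never reaches an atom, so the result is a tree without axioms, and
is in particular presented by a net. It has a single experiment, whose result
is $p_i$. So its denotation is a positive integer multiple of the basis vector
at $p_i$.

Cutting $\pi^\circ$ and $\pi'^\circ$ against the $\rho_i$ gives two nets
without conclusions. They denote the same positive multiple of
$\dbr{\pi^\circ}_p$ and of $\dbr{\pi'^\circ}_p$ respectively, and so denote
different scalars. By cut elimination and soundness, they reduce to different
natural numbers.

For (ii), the denotations in question are those of $\pi^\circ$ and
$\pi'^\circ$ when every atom is interpreted as $I$. If they were equal, then
the two nets constructed in (i) would denote the same scalar in the given
model. By soundness and the hypothesis, they would reduce to the same number.
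\end{proof}

\begin{Rk}
Part (ii) does not assume that the model satisfies the Taylor formula. It
shows that no model with MIX whose scalars contain $\mathbb N$ validates any
equation between normal nets beyond the structural ones of
Remark~\ref{rk:present}. We make no claim about the logic without MIX, where
structures in our sense carry too little information to determine a proof.
\end{Rk}

\section{Examples}\label{sec:examples}

\subsection{Natural numbers and probabilities}

The rigs $\mathbb Q_{\geqslant0}$ and $\mathbb R_{\geqslant0}$ embed in
fields. So the Taylor expansion is injective on non-deterministic terms and
nets in which multiplicities are counted. It is also injective on
probabilistic ones, when a probabilistic choice is represented by a convex
combination. By Proposition~\ref{prop:web}, finiteness spaces over a field of
characteristic zero, and K\"othe spaces, are injective for differential linear
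logic as soon as the atoms have infinite webs.

\subsection{Booleans and infinite weights}

In the Boolean rig we have $1+1=0+1$. So~\eqref{eq:cancel} gives the pair
$\pr{x+z}+\pr x$ and $\pr{x+z}$ of the introduction, and shows that the
relational model is not injective for differential linear logic.

Addition in $[0,\infty]$ is not cancellative either, so injectivity fails for
nets with infinite coefficients. However, a cut-free net with finite
coefficients has a finite denotation at every point, by~\eqref{eq:den}. Thus
relations weighted in $[0,\infty]$ do distinguish all such nets, up to the
structural equations.

\subsection{Rings}

For a non-zero commutative $\mathbb Q$-algebra, Theorem~\ref{thm:main} says
that the expansion is injective just when the algebra is an integral domain.
In particular, negative coefficients cause no unexpected cancellation. Zero
divisors do: over $\mathbb Q[\varepsilon]/(\varepsilon^2)$, the
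pair~\eqref{eq:domain} shows that $\varepsilon\pr{\varepsilon x}$ and
$\varepsilon\pr0$ have the same expansion.

When $k$ does not embed in a field, it remains to describe \emph{all} the
equations that the Taylor expansion imposes. In the Boolean case, the
exponential of~\eqref{eq:T} becomes a commutative Kleene star, which suggests
that the answer will need different methods.

\end{document}
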